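\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Transposition--selection balance in a diploid population model:\\
sharp thresholds, uniqueness and global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diploid population with free recombination whose members carry
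genetic elements that are copied, lost and newly acquired at arbitrary rates.
Fitness is any non-increasing, log-concave and non-multiplicative function of
the copy number. We determine the long-time behaviour of the copy number
distribution in an infinite population, for all parameters and all initial
states. Two thresholds separate extinction of the elements, convergence to a
unique equilibrium at exponential speed, and unbounded accumulation. A
population of size $N$ stays near the equilibrium for a time exponential in $N$.
This proves, without Poisson approximation, moment closure or weak selection,
the prediction of Charlesworth and Charlesworth that synergistic selection can
stabilize the copy number of a transposable element. As a special case,
Kondrashov's model of deleterious mutations has a unique equilibrium for every
synergistic fitness function, and its mean fitness exceeds the asexual one.
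\end{abstract}

\noindent\emph{Keywords:} transposable elements; synergistic epistasis;
bi-parental Moran model; reversed hazard rate order; mutation load.\quad
\emph{MSC:} 92D15; 60J80, 60E15, 37C65.

\section{Introduction and main results}\label{intro}

Transposable elements multiply within genomes, and selection removes the hosts
that carry too many of them. A basic question of their population genetics is
whether these two forces come to a balance. Charlesworth and Charlesworth
\cite{CC83} predicted a stable balance if selection is \emph{synergistic}, that
is, if the logarithm of fitness falls faster than linearly in the copy number.
Their argument reduces the dynamics to an equation for the mean by taking the
copy number distribution to be essentially Poisson. Pfaffelhuber and Wakolbinger
\cite{PW} proved that the Poisson form does emerge in a large neutral
bi-parental Moran model. When transposition and selection are of order one per
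generation, however, the Poisson form is lost and the moment equations do not
close. What remains is a nonlinear evolution of probability measures. In this
paper we determine its long-time behaviour.

The type of an individual is its number $k\in\N_0$ of genetic elements (GEs).
Each of the two parents of a newborn is drawn independently, with probability
proportional to its fitness $w(k)$. Throughout we put $0/0:=0$ and assume:
\begin{equation}\label{syn}
\begin{gathered}
w:\N_0\to[0,1]\text{ is non-increasing with } w(0)=1,\\
k\mapsto w(k+1)/w(k)\text{ is non-increasing and not constant.}
\end{gathered}
\end{equation}
We write $\theta_\infty:=\lim_k w(k+1)/w(k)$, so that
$0\le\theta_\infty<w(1)\le1$. Examples are $e^{-ak-bk^2}$ with $a\ge0$, $b>0$,
the functions $(1-sk^a)^+$ with $0<s<1\le a$, and truncation selection
$\mathbf 1_{\{k\le a\}}$ with $a\ge1$. All of these have $\theta_\infty=0$.

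A parent makes a gamete as follows. For one unit of time its germ line gains GEs
at rate $\mu+k\nu$ and loses them at rate $k\beta$, where $k$ is the current
number and $\mu,\nu,\beta\ge0$. Then each GE enters the gamete with probability
$\frac12$. By the classical formulas for linear birth and death processes, the
number of copies that one parental GE leaves in the gamete has the law
\begin{equation}\label{phi}
\phi(0)=1-p,\qquad \phi(j)=p(1-q)q^{j-1},\quad j\ge1,
\end{equation}
where $p\in(0,1)$ and $q\in[0,1)$ are given by
$\frac p{1-q}=\frac12e^{\nu-\beta}$ and
$\frac q{1-q}=\frac\nu2\int_0^1e^{(\nu-\beta)s}ds$. The number of the remaining
GEs in the gamete has a law $\eta$, which is $\delta_0$ if $\mu=0$, Poisson if
$\nu=0$, and negative binomial otherwise.

Put $K(k,\cdot):=\phi^{*k}$ and $\la x,f\ra:=\sum_kx(k)f(k)$. If the population
has type distribution $x$ in
$E:=\{x\in\mathcal P(\N_0):\la x,w\ra>0\}$, then a parent, a gamete and a newborn
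have the type distributions
\begin{equation}\label{Phi}
x^w:=\frac{wx}{\la x,w\ra},\qquad G(x):=(x^wK)*\eta,\qquad
\Phi(x):=G(x)*G(x).
\end{equation}
An infinite population evolves, with discrete or with overlapping generations,
according to
\begin{align}
x_{t+1}&=\Phi(x_t), && t\in\N_0, \label{disc}\\
\dot x_t&=\Phi(x_t)-x_t, && t\ge0. \label{cont}
\end{align}
We call $x\in E$ \emph{admissible} if $\mu>0$ or $x^w\ne\delta_0$. This only
excludes populations whose offspring can never carry a GE.

Two numbers govern the outcome. The first is the growth factor of rare GEs,
\begin{equation}\label{R}
R:=\text{spectral radius on $\ell^\infty(\N)$ of }\
W:=\big(2w(k)K(k,l)\big)_{k,l\ge1}.
\end{equation}
The second is the corresponding factor for the multiplicative fitness
$\theta_\infty^k$. Let $\varphi$ be the generating function of $\phi$. For
$\theta\in[0,1)$ let $\zeta_\theta$ be the unique fixed point of $\theta\varphi$
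in $[0,1]$, and put
\begin{equation}\label{Rinf}
\varrho(\theta):=2\theta\varphi'(\zeta_\theta),\qquad
R_\infty:=\varrho(\theta_\infty).
\end{equation}
One always has $R_\infty<R$ (Remark~\ref{rem:thr}), so the three cases below are
disjoint and exhaustive. By $\|\cdot\|$ we denote the $\ell^1$-norm of a vector,
and the operator norm of a linear map.

\begin{theorem}\label{T1}
Assume \eqref{syn}, and let $(x_t)$ solve \eqref{disc} or \eqref{cont} with an
admissible initial state.
\begin{enumerate}
\item[(a)] \emph{Extinction.} If $\mu=0$ and $R\le1$, then
$\|x_t-\delta_0\|\to0$.
\item[(b)] \emph{Balance.} Suppose that $R_\infty<1$, and that $\mu>0$ or $R>1$.
Then $\Phi$ has exactly one fixed point $x^*\in E\setminus\{\delta_0\}$, and
\[
\|x_t-x^*\|\le Ce^{-ct},
\]
where $c>0$ does not depend on $x_0$.
\item[(c)] \emph{Accumulation.} If $R_\infty\ge1$, then $x_t(k)\to0$ for every
$k\in\N_0$.
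\end{enumerate}
\end{theorem}

In the Moran model of size $N$, every individual is replaced by a newborn at
rate one. The type frequencies $X^N$ then jump from $x$ to
$x+(\delta_m-\delta_n)/N$ at rate
\begin{equation}\label{rate}
N\,x(n)\,\Phi(x)(m),
\end{equation}
and we stop the process if it leaves $E$. The model of \cite{PW} is the neutral
case $w\equiv1$, $\mu=\nu=\beta=0$, with time sped up by the factor $N/2$.

\begin{theorem}\label{T2}
Assume \eqref{syn}. Let the deterministic states $X_0^N$ converge to an
admissible $x_0$, and let $(x_t)$ solve \eqref{cont}. In case (b) of
Theorem~\ref{T1}, and in case (a) if $R<1$, there is for each $\varepsilon>0$ a
$c>0$ such that for all large $N$
\begin{equation}\label{track}
\PP\Big(\sup_{t\le e^{cN}}\|X^N_t-x_t\|>\varepsilon\Big)\le e^{-cN}.
\end{equation}
Let $\mu=0$, and let $T_N$ be the time at which the last GE is lost. With
probability tending to one,
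\[
T_N\le\frac{1+\varepsilon}{1-R}\log N\quad\text{if }R<1,\qquad\quad
T_N\ge e^{cN}\text{ for some $c>0$}\quad\text{if }R_\infty<1<R.
\]
\end{theorem}

For $\nu=\beta=0$ the GEs are deleterious mutations, of which every newborn
receives a Poisson number with mean $\mu$. This is the model behind Kondrashov's
mutational explanation of sex \cite{Kon82,Kon88}. An asexual population that
contains mutation-free individuals has equilibrium mean fitness $e^{-\mu}$,
whatever $w$ is \cite{KM66}.

\begin{corollary}\label{C1}
Assume \eqref{syn}, $\nu=\beta=0$ and $\mu>0$. Then $\Phi$ has a unique fixed
point $x^*$, and it attracts all of $E$. The variance of $x^*$ is smaller than
its mean, and
\[
\la x^*,w\ra>e^{-\mu}.
\]
\end{corollary}

All three results are proved in Section~\ref{proofs}.

\section{Perspectives and background}\label{persp}

\begin{remark}[Why the equilibrium is unique]\label{rem:idea}
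The proof rests on two observations. The first is that $\Phi$ is monotone in a
suitable sense. The usual stochastic order is destroyed by selection. The
likelihood ratio order survives selection, but to pass through a convolution it
needs log-concave weights, and transposition does not preserve these. Indeed, if
$\mu=0<\nu$ and $x=(1-\varepsilon)\delta_0+\varepsilon\delta_1$, then
$\Phi(x)(1)$ and $\Phi(x)(2)$ are both of order $\varepsilon$. What the dynamics
does preserve is log-concavity of the \emph{distribution function}. On this
class, $\Phi$ is monotone for the reversed hazard rate order.

The second observation concerns the pedigree of a sampled individual, a binary
tree weighted by the fitnesses of all its members. Give one more GE to an
ancestor $n$ generations back. The mean type of the sampled individual then
rises by at most the expected number of copies of this GE that reach it, because
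synergy can only suppress the other GEs. Every inherited GE comes from exactly
one of the $2^n$ ancestors, so this number is of order $2^{-n}$ at most. That
just compensates for the number of ancestors. Since $w$ is not multiplicative,
the suppression is strict, and a further factor $\kappa^n$ with $\kappa<1$ is
gained. Proposition~\ref{P:contr} makes this precise.
\end{remark}

\begin{remark}[The thresholds]\label{rem:thr}
The function $\varrho$ is continuous and increasing, with $\varrho(0)=0$. As
$\varrho(\theta)/2$ is the multiplier of the M\"obius map $\theta\varphi$ at its
attracting fixed point,
\[
\varrho(\theta)<1\iff 2\big(1+\theta(p-q)\big)^2>9\theta p(1-q).
\]
If $w(k)$ is replaced by $\theta^k$, the entry $W^n(1,1)$ becomes $2^n$ times
the derivative at $0$ of the $n$th iterate of $\theta\varphi$. Its $n$th root
tends to $\varrho(\theta)$. Since $w(k)\ge w(1)\theta_\infty^{k-1}$ for $k\ge1$,
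we get $R\ge R_\infty w(1)/\theta_\infty>R_\infty$ if $\theta_\infty>0$. If
$\theta_\infty=0$, then $R\ge W(1,1)>0=R_\infty$.

In the same way, $w\le1$ and the finite-dimensional approximation in the proof
of Lemma~\ref{L:sub} give $R\le\min(e^{\nu-\beta},4e^{\beta-\nu})$. Thus for
$\mu=0$ a balance requires
\[
1<e^{\nu-\beta}<4 .
\]
A family that at least quadruples in each generation dies out in an infinite
population, however weak the selection. Inside this window, $R>1$ as soon as $w$
is pointwise close enough to $1$.
\end{remark}

\begin{remark}[Earlier work on copy numbers]
The analysis in \cite{CC83} neglects associations between insertion sites. Roze
\cite{Roze} approximated the associations created by transposition and by
epistasis. Smith, Puzey and Conradi Smith \cite{SPC} and Omole and Pfaffelhuber
\cite{OP} studied departures from the Poisson distribution through equations for
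the first moments. The rigorous results in \cite{PW} and in Adeosun and
Pfaffelhuber \cite{AP} are diffusion limits on the time scale of $N$
generations. In \cite{AP} the transmission may have a bias of order $1/N$, or be
non-binomial. Theorems~\ref{T1} and~\ref{T2} concern forces that do not vanish
as $N\to\infty$.

For deleterious mutations, the reduction of the load by synergy goes back to
Kimura and Maruyama \cite{KM66}. It was developed by approximations and
numerical work in \cite{Kon82,Ch90}, and Dawson \cite{Daw} analysed exact
recursions for rare unlinked alleles. Convergence to equilibrium was proved in
\cite{CE,ESW} for models in which recombination is infinitely faster than
selection, so that the Poisson form is exact. We know of no earlier proof of
uniqueness or global stability for \eqref{disc} or \eqref{cont} under general
synergistic selection, even for $\nu=\beta=0$.
\end{remark}

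\begin{remark}[Related methods]
The closest analogue of Theorem~\ref{T1}(b) concerns Fisher's infinitesimal
model, in which a Gaussian kernel takes the place of $K$. Calvez, Lepoutre and
Poyato \cite{CLP} treated quadratic selection by an analysis of the pedigree.
Calvez, Poyato and Santambrogio \cite{CPS} proved a contraction for strongly
convex selection and initial states with suitable tails, using the propagation
of log-concave densities. That structure is absent here, there is no strong
convexity, and for $\mu=0$ the second fixed point $\delta_0$ excludes a global
contraction.

Several of our tools are classical. Parts (a), (c) and (d) of
Lemma~\ref{L:order} are discrete versions of facts from reliability theory; see
\cite{Cap,EMP} and \cite[Section 1.B]{SS}. The kernels in
Section~\ref{ss:contr} describe the ancestral line, as in asexual
mutation--selection theory \cite{HRWB}. Proposition~\ref{P:top} uses a standard
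convergence argument for monotone maps \cite{HS}.
\end{remark}

\begin{remark}[Limitations]
As in \cite{PW}, recombination is free and insertion sites are unlimited. The
rates $\mu,\nu,\beta$ are those proposed as an extension in \cite{PW}, but here
they act in the germ line at each reproduction. We do not treat gains and losses
spread over an exponential lifetime, nor self-regulated transposition. The
geometric form of \eqref{phi} is used in Lemmas~\ref{L:order}(e)
and~\ref{L:sub}, and we make no claim for other offspring laws. The order of
$T_N$ at $R=1$ is left open.
\end{remark}

\section{Proofs}\label{proofs}

Section~\ref{ss:not} fixes notation, and Section~\ref{ss:mono} shows that $\Phi$
is monotone. The central estimate is Proposition~\ref{P:contr} in
Section~\ref{ss:contr}. It implies that ordered fixed points other than
$\delta_0$ coincide. The thresholds $R$ and $R_\infty$ enter in
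Sections~\ref{ss:R} and~\ref{ss:Rinf}, which provide bounds from below and from
above. In Section~\ref{ss:compl} we pass to arbitrary initial states and
complete the proof of Theorem~\ref{T1}. Theorem~\ref{T2} and Corollary~\ref{C1}
are deduced in Section~\ref{ss:fin}.

\subsection{Notation and basics}\label{ss:not}

Let $\cS:=\{k:w(k)>0\}$, an interval containing $0$ and $1$. For every
$\theta>\theta_\infty$ we have $w(k)=O(\theta^k)$. We write
$S_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent with law $\phi$. For
a law $x$ and a function $V\ge0$ with $0<\la x,V\ra<\infty$, the \emph{tilted
law} is $x^V:=Vx/\la x,V\ra$. We will often use the identity
\begin{equation}\label{cov}
\la x^V,f\ra-\la x,f\ra=\frac1{\la x,V\ra}\sum_{i<j}x(i)x(j)
\big(f(j)-f(i)\big)\big(V(j)-V(i)\big).
\end{equation}
In particular, a non-increasing tilt makes a law stochastically smaller.

\begin{definition}[Order and log-concavity]
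For a law $x$ on $\mathbb Z$ with distribution function $F_x$, the
\emph{reversed hazard rate} is $h_x(k):=1-F_x(k-1)/F_x(k)$. We write
$x\preceq y$ if $h_x\le h_y$. Let $\cL$ be the set of
$x\in\mathcal P(\N_0)$ for which $h_x$ is non-increasing. Let $\cV$ be the set
of non-increasing $V:\N_0\to[0,1]$ with $V(0)=1$ for which $V(k+1)/V(k)$ is
non-increasing.
\end{definition}

\begin{remark}\label{rem:basic}
\begin{enumerate}
\item Since $F_x(k)=\prod_{j>k}(1-h_x(j))$, the order $\preceq$ implies the
stochastic order. A law $x$ on $\N_0$ satisfies $\delta_0\preceq x$, and it lies
in $\cL$ if and only if $x\preceq x*\delta_1$. The class $\cL$ contains all laws
with log-concave weights and all laws whose weights are non-increasing on $\N$.
Hence it contains $\delta_k$, $\phi$ and $\eta$.
\item Every summable non-increasing $h:\N_0\to[0,1]$ with $h(0)=1$ is the
reversed hazard rate of a law in $\cL$, namely that of
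$\max\{k:\omega_k\le h(k)\}$ for independent uniform $\omega_k$. This coupling
shows that
\begin{equation}\label{hl1}
\|x-y\|\le2\sum_{k\ge1}|h_x(k)-h_y(k)|,\qquad x,y\in\cL.
\end{equation}
Conversely, $h_x$ is summable over $\N_0$ for every law $x$. So a
$\preceq$-monotone sequence in $\cL$ that is bounded above converges in $\ell^1$
to an element of $\cL$.
\item For $x,y\in E$ we have $G(x)(0)>0$, hence $\Phi(x)\in E$, and
\begin{equation}\label{lip}
\|\Phi(x)-\Phi(y)\|\le2\|x^w-y^w\|\le\frac4{\la y,w\ra}\sum_kw(k)|x(k)-y(k)|.
\end{equation}
Formula \eqref{Phi} defines a smooth map on $\{x\in\ell^1:\la x,w\ra>0\}$, whose
derivative we denote by $D\Phi$. Picard iteration in
\begin{equation}\label{mild}
x_t=e^{-t}x_0+\int_0^te^{-(t-s)}\Phi(x_s)\,ds
\end{equation}
shows that \eqref{cont} has a unique global solution for $x_0\in E$, and that
$x_t\ge e^{-t}x_0$. It also shows that the solution cannot leave a closed convex
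set $\cC\subset E$ with $\Phi(\cC)\subset\cC$.
\end{enumerate}
\end{remark}

\subsection{Monotonicity}\label{ss:mono}

For $x,y\in E$ put $B(x,y):=G(x)*G(y)$, so that $\Phi(x)=B(x,x)$. If
$x=\sum_i\alpha_ix^i$ is a mixture, then
\begin{equation}\label{mix}
B(x,y)=\sum_{i:\,x^i\in E}\frac{\alpha_i\la x^i,w\ra}{\la x,w\ra}\,B(x^i,y)
\end{equation}
is again a mixture, and likewise in the second argument.

\begin{proposition}\label{P:mono}
(a) $B$ maps $(\cL\cap E)^2$ into $\cL\cap E$, and on this set it is
non-decreasing for $\preceq$ in both arguments.

(b) Let $y\in\cL$ with $y(0)>0$. The set $\{x:x\succeq y\}$ is closed and
convex. If $x,x'\in E$ belong to it, then $B(x,x')\succeq\Phi(y)$.
\end{proposition}

For the proof we look at selection, mating and transposition separately.

\begin{lemma}\label{L:order}
Let $x\preceq y$ be laws on $\N_0$; in (a) they may be laws on $\mathbb Z$. Let
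$z\in\cL$.
\begin{enumerate}
\item[(a)] If $V\ge0$ is bounded and non-increasing and $\la y,V\ra>0$, then
$x^V\preceq y^V$.
\item[(b)] If $V\in\cV$ and $\la z,V\ra>0$, then $z^V\in\cL$.
\item[(c)] $x*z\preceq y*z$, and $\cL$ is closed under convolution.
\item[(d)] $xK\preceq yK$.
\item[(e)] $zK\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F_x(k)=0$, then $h_{x^V}(k)=1$. If $F_x(k)>0=V(k)$, then $h_{x^V}(k)=0$. In
the remaining case, summation by parts gives
\begin{equation}\label{parts}
h_{x^V}(k)=h_x(k)\Big/\Big(1+\sum_{i\ge1}
\frac{V(k-i)-V(k-i+1)}{V(k)}\cdot\frac{F_x(k-i)}{F_x(k)}\Big).
\end{equation}
The quotient $F_x(k-i)/F_x(k)=\prod_{j=0}^{i-1}(1-h_x(k-j))$ does not increase
when $x$ is replaced by $y$. Together with $F_x\ge F_y$ this proves (a). For
(b), use \eqref{parts} with $z$ in place of $x$, so that the sum runs over
$1\le i\le k$. Both $F_z(k-i)/F_z(k)$ and
$\frac{V(k-i)}{V(k)}\big(1-\frac{V(k-i+1)}{V(k-i)}\big)$ are non-negative and
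non-decreasing in $k$. Hence $h_{z^V}$ is non-increasing.

Part (a) has the following consequence. If $V$ is bounded and non-increasing,
$0\le U\le V$, and $U/V$ is non-increasing, then
\begin{equation}\label{ratio}
\frac{\la x,U\ra}{\la x,V\ra}\ge\frac{\la y,U\ra}{\la y,V\ra}.
\end{equation}
(If $\la y,V\ra=0$, the right-hand side is $0$.)

(c) Apply \eqref{ratio} with $U(j)=F_z(k-1-j)$ and $V(j)=F_z(k-j)$. This gives
$1-h_{x*z}(k)\ge1-h_{y*z}(k)$. If $x\in\cL$, the choice $y=x*\delta_1$ shows
that $x*z\in\cL$.

(d) By (c) and $\delta_0\preceq\phi$ we have $\phi^{*j}\in\cL$ and
\begin{equation}\label{tp}
\phi^{*j}\preceq\phi^{*(j+1)},\qquad j\ge0 .
\end{equation}
So \eqref{ratio} applies with $U(j)=\PP(S_j\le k-1)$ and $V(j)=\PP(S_j\le k)$.

(e) Put $\tau_k:=\max\{j:S_j\le k\}$ for $k\ge0$. Then $\tau_k-\tau_{k-1}$ is
the time that the walk $S$ spends at $k\ge1$. Since its positive steps are
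geometric, the walk visits the sites $1,2,\dots$ independently, each with
probability $1-q$. Its holding times are i.i.d.\ and independent of the set of
visited sites. Hence
\begin{equation}\label{dual}
(\tau_k)_{k\ge0}\text{ has i.i.d.\ increments, independent of }\tau_0 .
\end{equation}
Let $F:=F_z$ and $\tilde F(j):=\EE[F(j+\tau_1-\tau_0)]$. Then
$F_{zK}(k)=\EE[F(\tau_k)]$, and therefore
\[
1-h_{zK}(k+1)=\frac{\EE[F(\tau_k)]}{\EE[\tilde F(\tau_k)]},\qquad k\ge0.
\]
Since $z\in\cL$, the function $F/\tilde F$ is non-decreasing. For $j\ge0$, the
reversed hazard rate of $-\tau_k$ at $-j$ is
$1-\PP(S_{j+1}\le k)/\PP(S_j\le k)$, which is non-increasing in $k$ by
\eqref{tp}. So the law of $-\tau_{k+1}$ lies $\preceq$-below that of $-\tau_k$.
Now \eqref{ratio} with $U(j)=F(-j)$ and $V(j)=\tilde F(-j)$ gives
$h_{zK}(k+2)\le h_{zK}(k+1)$. Finally, $h_{zK}(0)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mono}]
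Part (a) follows from Lemma~\ref{L:order}, since $w\in\cV$ and $\eta\in\cL$.

(b) The relation $x\succeq y$ is equivalent to the linear inequalities
$F_x(k-1)\le(1-h_y(k))F_x(k)$, so it defines a closed convex set. If it holds,
then $F_x/F_y$ is a distribution function on $\N_0$. Thus $x$ is a mixture of
the laws of $\max(Y,j)$, $j\ge0$, where $Y$ has law $y$. The reversed hazard
rate of $\max(Y,j)$ is $1$ up to $j$ and $h_y$ above $j$. So these laws lie in
$\cL$ and dominate $y$. Decompose $x'$ in the same way and use \eqref{mix} and
(a).
\end{proof}

\subsection{Contraction along a line of descent}\label{ss:contr}

\begin{proposition}\label{P:contr}
Let $c_k>0$ for $k\in\cS$. There are $C<\infty$ and $\kappa<1$ with the
following property. If $x\in\cL\cap E$ and $\Phi^t(x)(k)\ge c_k$ for all
$t\in\N_0$ and $k\in\cS$, then
\[
\|D\Phi^n(x)\|\le C\kappa^n,\qquad n\in\N_0 .
\]
\end{proposition}

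The proof uses the following description of one step along a line of descent.

\begin{lemma}\label{L:step}
Let $\gamma\in\cL$ with $\gamma(0)>0$, and let $V\in\cV$. Then the laws
$P(k,\cdot):=(\phi^{*k}*\gamma)^V$ are stochastically non-decreasing in $k$. The
function $U(k):=\la\phi^{*k}*\gamma,V\ra/\la\gamma,V\ra$ belongs to $\cV$ and
satisfies $U(k)\ge\phi(0)^k$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{tp} and Lemma~\ref{L:order}(c),(a). The
lower bound comes from the event $S_k=0$. The function
$r(l):=\EE[V(l+\xi_1)]/V(l)$ is non-increasing and at most $1$. Hence so is
$U(k+1)/U(k)=\la P(k,\cdot),r\ra$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:contr}]
All constants in this proof depend only on $(c_k)$ and the parameters of the
model. Let $x_t:=\Phi^t(x)$ and $\gamma_t:=G(x_t)*\eta\in\cL$. Note that
\begin{equation}\label{gam}
\gamma_t(l)\ge\eta(0)^2c_l\,w(l)\,\phi(1)^l,\qquad l\in\cS .
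\end{equation}
By \eqref{syn} we can fix $M\in\cS$ such that
\begin{equation}\label{M}
\sigma:=w(1)-\frac{w(M+1)}{w(M)}>0,\qquad 8w(M+1)\le\eta(0)^2c_0 .
\end{equation}
(If $\cS$ is finite, take $M=\max\cS$.)

\medskip\noindent\emph{Step 1: Reduction to one line of descent.}
Fix $n$ and a function $f$ on $\N_0$ with $f(0)=0$ and increments in $[0,1]$.
Put $U_n:=1$, $V_n:=w$ and $u_n:=f$. For $t=n-1,\dots,0$ let $P_t$ and $U_t$ be
given by Lemma~\ref{L:step} for the pair $(\gamma_t,V_{t+1})$, and put
\[
V_t:=wU_t\in\cV,\qquad u_t:=P_tu_{t+1}.
\]
By induction, $u_t$ is non-negative and non-decreasing, and $V_tu_t$ is bounded.

Let $L_t(y):=B(y,x_t)=(y^wK)*\gamma_t$. Then $L_t(x_t)=x_{t+1}$, and
$D\Phi(x_t)=2DL_t(x_t)$ by the symmetry of $B$. The definitions give
$L_t(y)^{V_{t+1}}=y^{V_t}P_t$. Hence, for $y$ near $x$ in $\ell^1$,
\[
\big\la(L_{n-1}\circ\dots\circ L_0(y))^w,f\big\ra=\la y^{V_0},u_0\ra .
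\]
By the chain rule, the derivative of $y\mapsto\la\Phi^n(y)^w,f\ra$ at $x$ in the
direction $v\in\ell^1$ is
\begin{equation}\label{der}
\frac{2^n}{\la x,V_0\ra}\sum_kv(k)V_0(k)\big(u_0(k)-\la x^{V_0},u_0\ra\big).
\end{equation}
To bound it, we introduce the largest backward slopes of $u_t$ and their
weighted versions,
\[
s_t(k):=\max_{0\le j<k}\frac{u_t(k)-u_t(j)}{k-j},\quad s_t(0):=0,\qquad
a_t(k):=2^{n-t}\,k\,s_t(k)\,V_t(k).
\]
We claim that
\begin{equation}\label{claim}
\sup_ka_0(k)\le C\kappa^n .
\end{equation}
This implies the proposition. Indeed,
$0\le2^nV_0(k)(u_0(k)-u_0(0))\le a_0(k)$ and $\la x,V_0\ra\ge c_0$, so
\eqref{der} is $O(\kappa^n\|v\|)$. Every function bounded by $1$ is, up to an
additive constant, twice a difference of two functions $f$ as above. Thus the
derivative of $y\mapsto\Phi^n(y)^w$ at $x$ has norm $O(\kappa^n)$. Composition
with $y\mapsto(yK*\eta)^{*2}$ gives $\Phi^{n+1}$ and at most doubles this norm.

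\medskip\noindent\emph{Step 2: Extra GEs suppress the others.}
Fix $t<n$ and write $V=V_{t+1}$, $u=u_{t+1}$. Let $b$ have law $\gamma_t$ and be
independent of $(\xi_i)$. Let $\hat\EE_k$ be the expectation tilted by
$V(S_k+b)$, so that $u_t(k)=\hat\EE_k[u(S_k+b)]$.

Let $j<k$. Under $\hat\EE_k$, the law of $S_j+b$ is $P_t(j,\cdot)$ tilted by
$l\mapsto\EE[V(l+S_{k-j})]/V(l)$. This function is non-increasing because
$V\in\cV$. Therefore
\[
\Delta_t(j,k):=u_t(j)-\hat\EE_k[u(S_j+b)]\ge0 .
\]
Since $\xi_1,\dots,\xi_k$ are exchangeable under $\hat\EE_k$, we obtain
\begin{align*}
u_t(k)-u_t(j)+\Delta_t(j,k)&=\hat\EE_k\big[u(S_k+b)-u(S_j+b)\big]\\
&\le\hat\EE_k\big[(S_k-S_j)\,s_{t+1}(S_k+b)\big]
=\frac{k-j}k\,\hat\EE_k\big[S_k\,s_{t+1}(S_k+b)\big].
\end{align*}
Multiply by $2^{n-t}V_t(k)k/(k-j)$ and maximize over $j$, keeping $\Delta_t$
only for $k=1$. As $\EE[V(S_k+b)]=U_t(k)\la\gamma_t,V\ra$, the result is
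\begin{equation}\label{rec}
a_t(k)\le\frac{w(k)}{\la\gamma_t,V\ra}\,
\EE\Big[\frac{2S_k}{S_k+b}\,a_{t+1}(S_k+b)\Big]
-\mathbf 1_{\{k=1\}}\,2^{n-t}V_t(1)\Delta_t(0,1).
\end{equation}
This holds trivially for $k=0$ as well.

\medskip\noindent\emph{Step 3: The suppression is strict.}
Let $\alpha:=\gamma_t^V$ and $r(l):=\EE[V(l+\xi_1)]/V(l)\le1$. Then
$\Delta_t(0,1)=\la\alpha,u\ra-\la\alpha^r,u\ra$, and \eqref{cov} gives
\[
\Delta_t(0,1)\ge\alpha(0)\alpha(M)\big(u(M)-u(0)\big)\big(r(0)-r(M)\big).
\]
Here $\alpha(l)\ge\gamma_t(l)w(l)\phi(0)^l$, which is bounded below for $l=0$
and $l=M$ by \eqref{gam}. Each quotient $V(l+i)/V(l)$ is non-increasing in $l$.
Keeping only $i=1$, and using $V=wU_{t+1}$ with $U_{t+1}\in\cV$, we find
\[
r(0)-r(M)\ge\phi(1)\Big(V(1)-\frac{V(M+1)}{V(M)}\Big)
\ge\phi(1)U_{t+1}(1)\sigma\ge\phi(1)\phi(0)\sigma .
\]
Put $A_t:=\max_{k\le M}a_t(k)$ and $A'_t:=\sup_{k>M}a_t(k)$. We have
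$A_{t+1}\le2^{n-t-1}M(u(M)-u(0))$ and $V_t(1)\ge w(1)\phi(0)$. So there is a
constant $d>0$ with
\begin{equation}\label{gain}
x_t(1)\,2^{n-t}V_t(1)\Delta_t(0,1)\ge dA_{t+1}.
\end{equation}

\medskip\noindent\emph{Step 4: Averaging over the ancestor.}
Let $\Theta_t:=\la x_t,a_t\ra/\la x_t,V_t\ra$. If $k$ is drawn from $x_t^w$,
then $S_k+b$ has law $x_{t+1}$. Hence
\[
\la x_t,V_t\ra=\frac{\la x_t,w\ra\,\la x_{t+1},V\ra}{\la\gamma_t,V\ra}.
\]
Moreover, $b$ is then the sum of an independent copy of $S_k$ and a further
independent non-negative term. By symmetry,
$\EE[2S_k\mid S_k+b]\le S_k+b$. Integrate \eqref{rec} against $x_t$, divide by
$\la x_t,V_t\ra\le1$, and use \eqref{gain}. This gives the first of the
inequalities
\[
\Theta_t\le\Theta_{t+1}-dA_{t+1},\qquad
A'_t\le\tfrac14(A_{t+1}+A'_{t+1}).
\]
The second follows from \eqref{rec}, \eqref{M} and
$\la\gamma_t,V\ra\ge\eta(0)^2c_0$. Thus $\Lambda_t:=\Theta_t+dA'_t$ satisfies
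\[
\Lambda_t\le\Lambda_{t+1}-\tfrac34d\,(A_{t+1}+A'_{t+1}).
\]
Since $A_t\min_{k\le M}c_k\le\Theta_t\le(A_t+A'_t)/c_0$, the quantities
$\Lambda_t$ and $A_t+A'_t$ agree up to constant factors. Therefore
$\Lambda_t\le\kappa\Lambda_{t+1}$ for a constant $\kappa<1$. Finally,
$a_n(k)\le kw(k)$ is bounded. This proves \eqref{claim}.
\end{proof}

\begin{corollary}[Ordered fixed points coincide]\label{C:uniq}
Let $x\in(\cL\cap E)\setminus\{\delta_0\}$ be a fixed point of $\Phi$. Then
$x(k)>0$ for all $k\in\cS$, and $D\Phi(x)$ has spectral radius less than $1$. If
$y\in\cL\cap E$ is a fixed point with $x\preceq y$, then $y=x$.
\end{corollary}

\begin{proof}
Since $x(0)>0$ and $h_x$ is non-increasing, the support of $x$ is an interval
containing $0$ and $1$. If it contains $k\in\cS$, then it contains $2k$, because
$x=\Phi(x)$. So it contains $\cS$, and Proposition~\ref{P:contr} gives the bound
on the spectral radius.

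The set $\mathcal I:=\{z\in\cL:x\preceq z\preceq y\}$ is invariant under $\Phi$,
and its elements satisfy $z(k)=h_z(k)F_z(k)\ge x(k)y(0)$. So
Proposition~\ref{P:contr} applies uniformly on $\mathcal I$. The laws with
reversed hazard rates $(1-s)h_x+sh_y$, $s\in[0,1]$, form a path in $\mathcal I$
from $x$ to $y$, which is Lipschitz by \eqref{hl1}. Hence
$\|y-x\|=\|\Phi^n(y)-\Phi^n(x)\|=O(\kappa^n)$.
\end{proof}

\subsection{The invasion threshold}\label{ss:R}

In this section $\mu=0$.

\begin{proposition}\label{P:R}
If $\Phi$ has a fixed point $x\in(\cL\cap E)\setminus\{\delta_0\}$, then $R>1$.
\end{proposition}

\begin{proof}
Let $\gamma:=G(x)$. Let $(Z_t)$ and $(Y_t)$ be independent Galton--Watson
processes with offspring law $\phi$. The first has initial law $x$. The second
starts at $0$ and has immigration with law $\gamma$. Put $J_t:=Z_t+Y_t$ and
$\Pi_t:=\prod_{s<t}w(J_s)$. For all $g\ge0$,
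\[
\EE[g(J_t)\Pi_t]=\la x,w\ra^t\la x,g\ra,\qquad
\EE[Z_t\,g(J_t)\Pi_t]=2^{-t}\la x,w\ra^t\sum_kk\,x(k)g(k).
\]
Both identities follow by induction from $x^wK=\gamma$ and $\gamma*\gamma=x$.
For the second, let $b,b'$ be independent with law $\gamma$. Given the past and
$J_t=k$, the mean of $Z_{t+1}g(J_{t+1})$ is $(Z_t/k)\,\EE[S_k\,g(S_k+b)]$, and
\[
\sum_kx^w(k)\,\EE[S_k\,g(S_k+b)]=\EE[b'g(b'+b)]=\tfrac12\sum_kk\,x(k)g(k).
\]
Take $t=n$ and $g=w$. The mean $m$ of $x^w$, which is positive, then satisfies
\begin{equation}\label{half}
2^{-n}m=\frac{\EE\big[Z_n\prod_{t\le n}w(Z_t+Y_t)\big]}
{\EE\big[\prod_{t\le n}w(Z_t+Y_t)\big]} .
\end{equation}
The denominator is at least $x(0)\,\EE[\prod_{t\le n}w(Y_t)]$. Put
$\chi(l):=w(l+1)/(w(1)w(l))$. By \eqref{syn}, $\chi$ is non-increasing,
$\chi(0)=1$, $\chi(M)<1$ for some $M\in\cS$, and
$w(i+l)\le w(i)w(l)\chi(l)$ for $i\ge1$. Since $Z_n\ge1$ forces $Z_t\ge1$ for
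all $t\le n$, \eqref{half} yields
\[
2^{-n}m\,x(0)\le\EE\Big[Z_n\prod_{t\le n}w(Z_t)\Big]\cdot
\frac{\EE\big[\prod_{t\le n}w(Y_t)\chi(Y_t)\big]}
{\EE\big[\prod_{t\le n}w(Y_t)\big]} .
\]
The first factor is at most $2^{-n}\|W^n\|\sup_kkw(k)$. Under the tilt by
$\prod_{t\le n}w(Y_t)$, the process $Y$ is a Markov chain with the kernels $P_t$
from Step 1 above. By Lemma~\ref{L:step},
\[
P_t\chi(k)\le P_t\chi(0)\le1-\gamma(M)w(M)\phi(0)^M(1-\chi(M))=:\kappa .
\]
Here $\kappa<1$, because $x(M)>0$ by Corollary~\ref{C:uniq}. So the second
factor is at most $\kappa^n$, and $R=\lim\|W^n\|^{1/n}\ge1/\kappa>1$.
\end{proof}

\begin{lemma}[Small subsolutions]\label{L:sub}
Let $R>1$, and let $(x_t)$ solve \eqref{disc} or \eqref{cont} with admissible
$x_0$. Then there is $y\in\cL\setminus\{\delta_0\}$ with $y(0)>0$,
$y\preceq\Phi(y)$ and $y\preceq x_1$.
\end{lemma}

\begin{proof}
Let $W_M:=(W(k,l))_{1\le k,l\le M}$, with spectral radius $R_M$. Setting all
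rows of $W$ beyond $M$ to zero gives a finite rank operator with the same
spectral radius $R_M$, at distance at most $2w(M+1)$ from $W$. So $W$ is
compact. Since the spectral radius is continuous at compact operators,
$R_M\to R$. Fix $M$ with $R_M>1$. If $\nu=0$, then $W_M$ is triangular with
largest diagonal entry $W(1,1)$, and we take $M=1$.

For $i,l\ge1$ we have
$\sum_{j=1}^iK(j,l)=\EE[\tau_l\wedge i-\tau_{l-1}\wedge i]$. This is
non-increasing in $l$, by \eqref{dual} and the concavity of
$s\mapsto s\wedge i$. As $w$ is non-increasing too, $\pi\mapsto\pi W_M$
preserves the cone of non-negative non-increasing vectors in $\mathbb R^M$. By
the Perron--Frobenius theorem for cones, this cone contains some $\pi\ne0$ with
$\pi W_M=R_M\pi$.

Let $y$ be the law proportional to $\delta_0+\varepsilon\pi$. It lies in $\cL$.
If $\pi(k)>0$, then
\[
h_y(k)=\varepsilon\pi(k)+O(\varepsilon^2),\qquad
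h_{\Phi(y)}(k)=\varepsilon R_M\pi(k)+O(\varepsilon^2),
\]
and $h_y(k)=0$ for all other $k\ge1$. So $y\preceq\Phi(y)$ for small
$\varepsilon$. Admissibility, together with \eqref{mild} in continuous time,
gives $h_{x_1}(k)\ge x_1(k)>0$ for $1\le k\le M$. Hence also $y\preceq x_1$ for
small $\varepsilon$.
\end{proof}

\subsection{The containment threshold}\label{ss:Rinf}

For $z\in(0,1]$ let $x^{[z]}$ be $x$ tilted by $k\mapsto z^k$, and let $m_z(x)$
be its mean. By \eqref{cov}, $m_z(x)$ is non-decreasing in $z$. Put
$\lambda(z):=2m_z(\phi)=2z\varphi'(z)/\varphi(z)$. For $\theta\in(0,1)$ write
$\tilde w(k):=\theta^{-k}w(k)$. Logarithmic differentiation of the generating
function of $\Phi(x)$ gives
\begin{equation}\label{mz}
m_z(\Phi(x))=\lambda(z)\,m_1\Big(\big(x^{[\theta\varphi(z)]}\big)^{\tilde w}\Big)
+2m_z(\eta).
\end{equation}
Note also that $\lambda(\zeta_\theta)=\varrho(\theta)$.

\begin{proposition}\label{P:top}
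Let $R_\infty<1$. Then $\Phi$ has a fixed point $\bar x\in\cL\cap E$ with the
following properties.
\begin{enumerate}
\item[(a)] If $y\in\cL\cap E$ and $y\preceq\Phi(y)$, then $\Phi^n(y)$ converges
to a fixed point $\underline x\in\cL\cap E$ with
$y\preceq\underline x\preceq\bar x$.
\item[(b)] If $\ell_n\in\cS$ and $\ell_n\le n^2$, then
$\liminf_nF_{\Phi^n(\delta_{\ell_n})}(k)\ge F_{\bar x}(k)$ for all $k$.
\end{enumerate}
\end{proposition}

We first construct a Lyapunov function.

\begin{lemma}\label{L:H}
Let $R_\infty<1$. There are a continuous $H:\mathcal P(\N_0)\to[0,\infty)$ with
convex sublevel sets and constants $\kappa<1$, $0<C<\infty$ such that for
$x\in E$ and $k\in\N_0$
\[
H(\Phi(x))\le\kappa H(x)+C,\qquad \Phi(x)(0)\ge e^{-C(H(x)+1)},\qquad
H(\delta_k)\le Ck .
\]
\end{lemma}

\begin{proof}
Choose $\theta\in(\theta_\infty,1)$ and $\kappa$ with
$\varrho(\theta)<\kappa<1$. The sequence $\tilde w$ is log-concave and tends to
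$0$. Pick $L\ge1$ with $\tilde w(L)\le1=\tilde w(0)$. Then
$\tilde w\ge\tilde w(L)$ on $[0,L]$, and $\tilde w$ is non-increasing on
$[L,\infty)$. So \eqref{cov} with $f(k)=(k-L)^+$ gives
\begin{equation}\label{plusL}
m_1(y^{\tilde w})\le m_1(y)+L
\end{equation}
whenever $\la y,\tilde w\ra>0$. Let $z_1:=\theta$ and
$z_{i+1}:=\theta\varphi(z_i)$, so that $z_i\downarrow\zeta_\theta$. By
\eqref{mz} and \eqref{plusL},
\[
m_{z_i}(\Phi(x))\le\lambda(z_i)\,m_{z_{i+1}}(x)+\lambda(1)L+2m_1(\eta).
\]
Choose $I$ with $\lambda(z_I)\le\kappa$, and put
\[
H(x):=\max_{1\le i\le I}\big(\lambda(1)/\kappa\big)^{i-1}m_{z_i}(x).
\]
The first inequality follows from $\lambda(z_i)\le\lambda(1)$ for $i<I$ and from
$m_{z_{I+1}}\le m_{z_I}$. For $z<1$, $m_z$ is a quotient of two bounded linear
functionals with positive denominator. So $H$ is continuous and has convex
sublevel sets. By \eqref{plusL}, $m_1(x^w)\le m_\theta(x)+L\le H(x)+L$, and
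Jensen's inequality gives $\Phi(x)(0)\ge\eta(0)^2\phi(0)^{2(H(x)+L)}$. The last
inequality holds because $m_z(\delta_k)=k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:top}]
With $H_0:=2C/(1-\kappa)$, Lemma~\ref{L:H} gives
\begin{equation}\label{Hn}
H(\Phi^n(x))\le\kappa^nH(x)+H_0/2 .
\end{equation}
Let $c:=e^{-C(H_0+1)}$, and let $\hat y\in\cL$ have reversed hazard rate
$\min(1,w/c)$. Put $\bar y:=(\hat yK*\eta)^{*2}\in\cL$, and note that
$\bar y(0)>0$. If $z(0)\ge c$, then $h_{z^w}(k)\le w(k)/c$, that is,
$z^w\preceq\hat y$. Hence Lemmas~\ref{L:order} and~\ref{L:H} show that
\begin{equation}\label{absorb}
x\in\cL\cap E,\quad H(x)\le H_0\quad\Longrightarrow\quad
\Phi^2(x)\preceq\bar y .
\end{equation}
By \eqref{Hn} and \eqref{absorb}, there is $n_0\ge1$ with
$\Phi^n(\bar y)\preceq\bar y$ for all $n\ge n_0$. By
Proposition~\ref{P:mono}(a), $\Phi^{jn_0}(\bar y)$ decreases as $j\to\infty$ to
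some $\bar x\in\cL$, with $\bar x(0)>0$ and $\Phi^{n_0}(\bar x)=\bar x$.
Moreover,
\[
\Phi(\bar x)=\lim_j\Phi^{jn_0}\big(\Phi^{n_0+1}(\bar y)\big)\preceq\bar x .
\]
Thus $\bar x=\Phi^{n_0}(\bar x)\preceq\Phi(\bar x)\preceq\bar x$. So $\bar x$ is
a fixed point, and $\Phi^n(\bar y)\to\bar x$ by continuity.

(a) The sequence $\Phi^n(y)$ increases, and by \eqref{Hn} and \eqref{absorb} it
is bounded by $\bar y$. Its limit $\underline x$ is a fixed point, and
$\underline x=\Phi^n(\underline x)\preceq\Phi^n(\bar y)\to\bar x$.

(b) For large $n$ and $j=\lfloor n/2\rfloor$ we have
$H(\Phi^j(\delta_{\ell_n}))\le\kappa^jCn^2+H_0/2\le H_0$. Hence
$\Phi^n(\delta_{\ell_n})\preceq\Phi^{n-j-2}(\bar y)\to\bar x$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T1}}\label{ss:compl}

\emph{Cases (a) and (b).} In both cases $R_\infty<1$. Let $\bar x$ be as in
Proposition~\ref{P:top}; it does not depend on $x_0$. If $\mu=0$ and $R>1$, take
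$y$ from Lemma~\ref{L:sub}. Otherwise take $y:=\delta_0$. Then
$y\preceq\Phi(y)$ and $y\preceq x_1$, and $\Phi^n(y)$ converges to a fixed point
$\underline x\preceq\bar x$. In case (a), Proposition~\ref{P:R} gives
$\underline x=\bar x=\delta_0$. In case (b) we have $\underline x\ne\delta_0$,
and Corollary~\ref{C:uniq} gives $\underline x=\bar x$. So in both cases
\begin{equation}\label{low}
\Phi^n(y)\to\bar x .
\end{equation}

It remains to deal with the fact that $x_t$ need not lie in $\cL$. Consider the
closed convex set
\[
\cC_0:=\{x:\ x\succeq y,\ H(x)\le A,\ \la x,w\ra\ge a\}.
\]
Choose first $A$ large and then $a>0$ small. Then $x_1\in\cC_0$, and
$\Phi(\cC_0)\subset\cC_0$ by Proposition~\ref{P:mono}(b) and Lemma~\ref{L:H}.
Thus $x_t\in\cC_0$ for all $t\ge1$. Let $\cC_{n+1}$ be the convex hull of
$B(\cC_n\times\cC_n)$. We claim that
\begin{equation}\label{shrink}
\sup_{x\in\cC_n}\|x-\bar x\|\xrightarrow{n\to\infty}0 .
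\end{equation}
By Proposition~\ref{P:mono}(b) and induction, every $x\in\cC_n$ satisfies
$x\succeq\Phi^n(y)$.

For a bound in the other direction, let $B_n(x^1,\dots,x^{2^n})$ be the result
of applying $B$ along the binary tree of depth $n$ with the laws $x^i$ at its
leaves. By \eqref{mix}, every element of $\cC_n$ is a convex combination of such
laws with $x^i\in\cC_0$. For $\mathbf k=(k_1,\dots,k_{2^n})$, give the leaves
the types $k_i$ and generate all other types in the tree by forming gametes,
without selection. Let $\Psi(\mathbf k)$ be the expected product of the
fitnesses at all vertices other than the leaves and the root. Up to
normalization $B$ is bilinear, and therefore
\[
B_n(x^1,\dots,x^{2^n})=\sum_{\mathbf k\in\cS^{2^n}}Q(\mathbf k)\,
B_n(\delta_{k_1},\dots,\delta_{k_{2^n}}),\qquad
Q(\mathbf k)\propto\Psi(\mathbf k)\prod_i(x^i)^w(k_i).
\]
Adding GEs at a leaf can only increase the other types, so $\Psi$ is
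non-increasing in each $k_i$. Under $Q$, the law of $k_i$ is therefore
stochastically smaller than $(x^i)^w$. With $\ell_n:=\min(n^2,\sup\cS)$ we get
\[
Q\big(\max_ik_i>\ell_n\big)\le2^nw(\ell_n+1)/a=:\varepsilon_n\to0 .
\]
If $\max_ik_i\le\ell_n$, then
$B_n(\delta_{k_1},\dots,\delta_{k_{2^n}})\preceq\Phi^n(\delta_{\ell_n})$ by
Proposition~\ref{P:mono}(a). Altogether,
\[
F_{\Phi^n(\delta_{\ell_n})}-\varepsilon_n\le F_x\le F_{\Phi^n(y)},\qquad
x\in\cC_n .
\]
Now \eqref{shrink} follows from \eqref{low}, Proposition~\ref{P:top}(b) and
Scheff\'e's lemma.

In discrete time, $x_{n+1}\in\cC_n$, so $x_n\to\bar x$. In continuous time we
show by induction that $\operatorname{dist}(x_t,\cC_n)\to0$ as $t\to\infty$, for
every $n$. This is clear for $n=0$. If it holds for $n$, then
$\operatorname{dist}(\Phi(x_t),\cC_{n+1})\to0$ by \eqref{lip}. Since $\cC_{n+1}$
is convex, \eqref{mild} gives the statement for $n+1$. Again we conclude that
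$x_t\to\bar x$. This proves (a).

In case (b), put $x^*:=\bar x$. Every fixed point in $E\setminus\{\delta_0\}$ is
admissible, and hence equals $x^*$. By Corollary~\ref{C:uniq}, $D\Phi(x^*)$ has
spectral radius less than $1$. So the spectrum of $D\Phi(x^*)-\mathrm{Id}$ lies
in the open left half-plane. By the principle of linearized stability, $x^*$ is
locally exponentially stable in $\ell^1$, for \eqref{disc} as well as for
\eqref{cont}. This proves (b).

\medskip\noindent
\emph{Case (c).} Here $\theta:=\theta_\infty>0$; put $\zeta:=\zeta_\theta$. Now
$\tilde w$ is non-decreasing, and $d:=\tilde w(1)-1>0$. Apply \eqref{cov} to
$x^{[\zeta]}$ with $V=\tilde w$ and $f(k)=k$, and keep only the terms with
$i=0$. Since $\tilde w(k)\zeta^k=w(k)\varphi(\zeta)^k\le1$, we have
$x^{[\zeta]}(0)/\la x^{[\zeta]},\tilde w\ra\ge x(0)$. As
$\lambda(\zeta)=R_\infty\ge1$, equation \eqref{mz} yields
\begin{equation}\label{grow}
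m_\zeta(\Phi(x))\ge\big(1+d\,x(0)\big)\,m_\zeta(x),\qquad x\in E .
\end{equation}
In continuous time this gives
\begin{equation}\label{grow2}
\frac{d}{dt}m_\zeta(x_t)
=\frac{\sum_k\zeta^k\Phi(x_t)(k)}{\sum_k\zeta^kx_t(k)}
\big(m_\zeta(\Phi(x_t))-m_\zeta(x_t)\big)
\ge d\,x_t(0)\,\Phi(x_t)(0)\,m_\zeta(x_t).
\end{equation}
So $m_\zeta(x_t)$ is non-decreasing in both settings. By admissibility it is
positive for $t\ge1$.

We show that $x_t(0)\to0$. If $m_\zeta(x_t)$ is unbounded, this follows from
$x(0)m_\zeta(x)\le\sup_kk\zeta^k$. Suppose that it is bounded. In discrete time,
\eqref{grow} then gives $\sum_tx_t(0)<\infty$. In continuous time, \eqref{grow2}
shows that $x_t(0)\Phi(x_t)(0)$ is integrable, and the claim follows from
\[
\frac d{dt}x_t(0)^2=2x_t(0)\Phi(x_t)(0)-2x_t(0)^2 .
\]
Finally, $F_{x^w}\ge F_x$ implies
$\Phi(x)(0)\ge(\eta(0)\phi(0)^kF_x(k))^2$. With \eqref{mild} in continuous time,
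we obtain $x_{t+1}(0)\ge e^{-3}(\eta(0)\phi(0)^kF_{x_t}(k))^2$ in both settings.
Hence $F_{x_t}(k)\to0$ for every $k$. \qed

\subsection{Finite populations and the mutation load}\label{ss:fin}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\theta\in(\theta_\infty,1)$ and put $|v|:=\sum_k\theta^k|v(k)|$. On
$\mathcal P(\N_0)$ this norm induces the same topology as $\|\cdot\|$. Up to the
exit time from $E$,
\[
\mathcal M_t:=X^N_t-X^N_0-\int_0^t\big(\Phi(X^N_s)-X^N_s\big)ds
\]
has coordinates that are martingales. Their jumps have size at most $1/N$ and
occur at rate at most $N$. By the exponential martingale inequality,
$\PP(\sup_{t\le T}|\mathcal M_t(k)|>s)\le2e^{-cN}$, where $c=c(T,s)>0$. Also,
for $t\le T$ and every $j$,
\[
|\mathcal M_t|\le\sum_{k\le j}|\mathcal M_t(k)|+\theta^j(2+2T).
\]
By \eqref{lip}, $|\Phi(x)-\Phi(y)|\le C|x-y|/\la y,w\ra$. Gronwall's lemma now
gives the following. For $T,a,s>0$ there is $c>0$ such that for large $N$
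\begin{equation}\label{lln}
\PP_y\Big(\sup_{t\le T}|X^N_t-y_t|>s\Big)\le e^{-cN}
\qquad\text{whenever }\la y,w\ra\ge a .
\end{equation}
Here $(y_t)$ solves \eqref{cont} with $y_0=y$. For small $s$, this closeness
also rules out an exit from $E$, because $\la y_t,w\ra\ge e^{-T}a$.

Let $\bar x:=\lim_tx_t$. It is locally exponentially stable. In case (b) this
was shown above. In case (a) with $R<1$ it holds because $D\Phi(\delta_0)$ acts
on the coordinates $k\ge1$ as $v\mapsto vW$. So, given $\varepsilon'>0$, there
are $s\in(0,\varepsilon')$ and $T\ge1$ such that $|y-\bar x|\le2s$ implies
\[
\la y,w\ra\ge\tfrac12\la\bar x,w\ra,\qquad
\sup_t|y_t-\bar x|\le\varepsilon',\qquad|y_T-\bar x|\le s .
\]
Choose $t_0$ with $|x_t-\bar x|\le s$ for $t\ge t_0$. By \eqref{lln} and
continuous dependence on the initial state, $|X^N_t-x_t|\le s$ on $[0,t_0]$
outside an event of exponentially small probability. Now apply \eqref{lln} on
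successive intervals of length $T$. Outside such events, each interval starts
and ends within $2s$ of $\bar x$. A union bound shows that for some $c>0$ and
large $N$
\[
\PP\Big(\sup_{t\le e^{cN}}|X^N_t-x_t|>3\varepsilon'\Big)\le e^{-cN}.
\]
Since the family $(x_t)_{t\ge0}$ is tight, this implies \eqref{track} if
$\varepsilon'$ is small enough. The lower bound on $T_N$ follows, because
$\inf_t\|x_t-\delta_0\|>0$ in case (b) with $\mu=0$.

Now let $\mu=0$ and $R<\kappa<\kappa'<1$. Put
$g:=\sum_{n\ge0}\kappa^{-n}W^n\mathbf 1$ on $\N$, and $g(0):=0$. Then $g$ is
bounded, $g\ge1$ on $\N$, and $Wg\le\kappa g$. Since
$\la x,g\ra\ge\frac12\|x-\delta_0\|$, in a neighbourhood of $\delta_0$ we have
\[
\la\Phi(x),g\ra=\sum_{k\ge1}x(k)Wg(k)+O(\|x-\delta_0\|^2)\le\kappa'\la x,g\ra .
\]
By \eqref{track}, with probability tending to one $X^N$ stays in this
neighbourhood from a fixed time $t_1$ until time $e^{cN}$. As long as it does,
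$e^{(1-\kappa')t}\la X^N_{t_1+t},g\ra$ is a supermartingale. Before $T_N$ we
have $\la X^N,g\ra\ge1/N$. So for $t=O(\log N)$,
\[
\PP(T_N>t_1+t)\le Ne^{-(1-\kappa')t}\sup g+o(1).
\]
Taking $\kappa'$ close to $R$ gives the upper bound on $T_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Here $\varphi(z)=(1+z)/2$ and $\eta=\mathrm{Poi}(\mu/2)$. So
$R_\infty=\theta_\infty<1$, and Theorem~\ref{T1}(b) applies. In particular,
$x^*=\lim_n\Phi^n(\delta_0)$.

Call $x$ \emph{ultra log-concave} if $(k!\,x(k))_k$ is log-concave without
internal zeros. This property is preserved by the tilt with $w$, and by
convolution according to Walkup's theorem \cite{Wal}. It is also preserved by
$K$, since
\[
k!\,(xK)(k)=2^{-k}\sum_{j\ge0}(k+j)!\,x(k+j)\,\frac{2^{-j}}{j!}
\]
and convolutions of log-concave sequences on $\mathbb Z$ are log-concave. Hence
$x^*$, which has full support, is ultra log-concave.

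Let $y:=(x^*)^w$, with generating function $g$. By \eqref{syn}, the sequence
$r(k):=(k+1)y(k+1)/y(k)$ is non-increasing and not constant on $\cS$. For
$z\in(0,1]$ we have $(\log g)'(z)=\la y^{[z]},r\ra$. So $z(\log g)''(z)$ is the
covariance of $k$ and $r(k)$ under $y^{[z]}$, which is strictly negative.

The generating function of $x^*$ is $e^{\mu(z-1)}g(\frac{1+z}2)^2$. Thus the
variance of $x^*$ minus its mean equals $\frac12(\log g)''(1)<0$. Moreover,
$x^*(0)=e^{-\mu}g(\frac12)^2$ and $g(0)=x^*(0)/\la x^*,w\ra$. Since $g(1)=1$ and
$\log g$ is strictly concave,
\[
\la x^*,w\ra=e^{-\mu}\frac{g(\frac12)^2}{g(0)g(1)}>e^{-\mu}. \qedhere
\]
\end{proof}

\end{document}
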